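\documentclass[envcountsame]{llncs}

\usepackage{amsmath,amssymb}

\spnewtheorem{Rem}[theorem]{Remark}{\bfseries}{\itshape}
\spnewtheorem{Pro}[theorem]{Proposition}{\bfseries}{\itshape}
\spnewtheorem{Lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{Deff}[theorem]{Definition}{\bfseries}{\itshape}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bl}{{\circ}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rk}{{\dashv}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\title{On the Exact Complexity of Infinite and Bi-infinite\\
Post Correspondence with Three Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We show that the bi-infinite Post correspondence problem is $\Sigma^0_2$-complete, already for
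instances made of three pairs of non-empty binary words. This determines the degree of the problem,
which Finkel and Halava had placed in $\Sigma^0_2\setminus(\Sigma^0_1\cup\Pi^0_1)$.
The same construction shows that the infinite Post correspondence problem is $\Pi^0_1$-complete for
three pairs. This improves the bound eight of Dong and Liu and is optimal.
\end{abstract}

\noindent{\small{\bf Keywords:} Post correspondence problem; infinite words; bi-infinite words;
undecidability; arithmetical hierarchy; complete sets.}

\section{Introduction}

In 1946 Post proved that one cannot decide whether two morphisms of free monoids agree on some
non-empty word \cite{post}. His correspondence problem (PCP) became a standard source of
undecidability results, and the number of pairs of words needed for undecidability has been studied
ever since. The problem is decidable for two pairs \cite{ekr}. Neary showed that it is undecidable
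for five pairs \cite{neary}, and Halava and Salo have recently obtained four \cite{hs}.

One may ask instead whether the two morphisms agree on an infinite word, or, up to a shift, on a
bi-infinite word. These problems are denoted by $\omega$PCP and $\Z$PCP. Both were proved
undecidable by Ruohonen in 1985 \cite{ruo}. Two questions then arise for each of them: what is its
exact degree, and how many pairs are needed?

For $\omega$PCP the degree is known: the problem is $\Pi^0_1$-complete \cite{fin15}. It is decidable
for two pairs \cite{hhk}. Undecidability was obtained for $105$ pairs by Blondel and Canterini
\cite{bc}, for nine by Halava and Harju \cite{hh}, and for eight by Dong and Liu \cite{dl}. This left
open the cases of three to seven pairs.

Less is known about $\Z$PCP. A simpler proof of its undecidability was given in \cite{hhs}. Finkel,
Halava, Harju and Sahla showed that it belongs to $\Sigma^0_2$ and not to $\Pi^0_1$ \cite{fhhs}.
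Finkel and Halava then proved that it does not belong to $\Sigma^0_1$ either \cite{fh}. These results
do not determine the degree of $\Z$PCP; for instance they allow it to be decidable with an oracle for
the halting problem. We know of no published bound on the number of pairs.

We prove here that $\Z$PCP is $\Sigma^0_2$-complete, and that three pairs suffice. We also prove that
$\omega$PCP is $\Pi^0_1$-complete for three pairs. Together with \cite{hhk}, this settles the
decidability of $\omega$PCP for every number of pairs.

The proof uses two known devices. The first is to keep an unbounded integer in the displacement
between two asynchronous heads which travel over blocks of slowly changing length. Finkel simulated
counter automata by $2$-tape B\"uchi automata in this way \cite{fin06}. For us the displacement holds
the existentially quantified integer of a $\Sigma^0_2$ statement. The second is due to Neary
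\cite{neary} and is also used in \cite{hs}: two pairs skip over symbols and write a run of a single
letter, the length of this run is checked by the other morphism, and one long word serves as a
program. Those constructions have two further pairs which produce symbols. We need only one, because
we allow two lengths for the run and let this length carry the bit that is written. The cost is that
a bit which is read only moves a pointer by one unit. Most of our work consists in recovering a
computation from such small moves, for an arbitrary shift and with no initial configuration.

Section 2 defines the two problems and an intermediate model, called a window system. Section 3
recalls the facts we need about the arithmetical hierarchy. In Section 4 we simulate Turing machines
by window systems. In Section 5 we simulate window systems by three pairs of words and deduce the
main theorem.

\section{Correspondence problems and window systems}

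Throughout, $I$ stands for $\N=\{0,1,2,\ldots\}$ or for $\Z$. An {\it $I$-word} over a finite
alphabet $A$ is a map $\sigma:I\to A$. All morphisms are {\it non-erasing}, that is, the image of a
letter is a non-empty word. The image of an $I$-word $\sigma$ by a morphism $g$ is then the $I$-word
$\prod_{i\in I}g(\sigma(i))$, where $g(\sigma(0))$ starts at position $0$. For $I$-words $u$ and $v$,
the notation $u\approx v$ means that $u=v$ if $I=\N$, and that $u$ is a shift of $v$ if $I=\Z$.

\begin{Deff}
An instance of size $n$ is a pair of morphisms $g,h:A^\star\to B^\star$ with $|A|=n$. An $I$-solution
of it is an $I$-word $\sigma$ over $A$ such that $g(\sigma)\approx h(\sigma)$. The problem
$\omega$PCP asks whether an instance has an $\N$-solution, and $\Z$PCP asks whether it has a
$\Z$-solution. Their restrictions to size $n$ are denoted by $\omega\mathrm{PCP}(n)$ and
$\Z\mathrm{PCP}(n)$.
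\end{Deff}

A window system describes a word with blanks whose $n$-th non-blank letter is determined, through a
rule, by what is written around position $2n+1$.

\begin{Deff}
A window system consists of a finite alphabet $\Gamma$, a blank symbol $\bl\notin\Gamma$, and a finite
non-empty set of rules $\lambda_0\lambda_1\lambda_2\to s$. Here $s\in\Gamma$,
$\lambda_0,\lambda_1,\lambda_2\in\Gamma\cup\{\bl\}$, and $\lambda_0\lambda_1\lambda_2\neq\bl\bl\bl$.

An $I$-run is an $I$-word $e$ over $\Gamma\cup\{\bl\}$, together with an increasing bijection $\pi$
from $I$ onto $\{m\in I\mid e(m)\in\Gamma\}$, such that
$$e(2n)\,e(2n+1)\,e(2n+2)\ \to\ e(\pi(n))$$
is a rule for every $n\in I$. If $I=\N$ we also require that $e(0)=\bl$.
\end{Deff}

The letter at position $\pi(n)$ is called {\it cell} $n$. The positions $2n,2n+1,2n+2$ form
{\it window} $n$, and we say that window $n$ {\it produces} cell $n$. Cell $n$ {\it reads} cell $m$ if
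$\pi(m)$ lies in window $n$. No window is entirely blank. Hence every cell reads at least one cell,
and
\begin{equation}\label{gaps}
\pi(n+1)-\pi(n)\leq 4\ \mbox{ for all } n\in I,\qquad \pi(0)\leq 2\ \mbox{ if } I=\N .
\end{equation}

\begin{Deff}
The offset of cell $n$ is $\off(n)=\pi(n)-2n$. A run is balanced if $|\off(n)-\off(m)|\leq 8$ whenever
cell $n$ reads cell $m$.
\end{Deff}

The offsets themselves may be unbounded in a balanced run.

\section{Arithmetical hierarchy}

A set $D\subseteq\N$ is $\Pi^0_1$ if it has the form $\{d\mid\forall n\ S(d,n)\}$, and $\Sigma^0_2$ if
it has the form $\{d\mid\exists s\,\forall n\ S(d,s,n)\}$, where $S$ is a recursive relation.
Completeness refers to many-one reductions. Our Turing machines are deterministic and have one
two-way infinite tape, with blank $\Box$ and a tape symbol $1$. A machine halts when it has no
applicable transition. We use two classical facts, see \cite{rog}.
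\begin{itemize}
\item The set of machines which do not halt on the empty tape is $\Pi^0_1$-complete.
\item The set of machines which, for some $n\geq 2$, do not halt on the input $1^n$ is
$\Sigma^0_2$-complete. (Up to a translation of the input, this is the complement of the totality
problem.)
\end{itemize}

The following upper bounds are known \cite{fin15,fhhs}. We recall the argument.

\begin{Pro}\label{upper}
The problem $\omega$PCP is in $\Pi^0_1$, and the problem $\Z$PCP is in $\Sigma^0_2$.
\end{Pro}

\proo Fix a shift $s$. By compactness, there is a $\Z$-solution with shift $s$ if and only if, for
every $n$, there is a finite word $\sigma(-n)\ldots\sigma(n)$ whose two images, placed with shift $s$,
agree where they overlap. This is a $\Pi^0_1$ condition, and it remains to quantify over $s$. For
$\omega$PCP take $s=0$ and words $\sigma(0)\ldots\sigma(n)$. \ep

\section{Turing machines and window systems}

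Let $\mathcal{M}$ be a Turing machine with initial state $q_0$. Let $T$ be the set of possible
contents of a tape square: the tape symbols, and the pairs $(q,t)$ of a state and a tape symbol. A
word over $T$ containing exactly one state {\it represents} the configuration obtained by adding
blanks on both sides. For $a,b,c\in T$, let $F(a,b,c)$ be the next content of a square which contains
$b$ and has neighbours $a$ and $c$. We leave $F(a,b,c)$ undefined if two of $a,b,c$ contain a state,
or if one of them is a pair $(q,t)$ for which $\mathcal{M}$ has no transition.

We define two window systems $\mathcal{S}_\Z$ and $\mathcal{S}_\N$. Their letters are the
{\it markers} $\lm$ and $\rk$, three start letters $s_0,s_1,s_2$, and the {\it inner letters}. The
inner letters form four disjoint classes:
$$T,\qquad T'=\{[a,b]\mid a,b\in T\},\qquad \{\beta_0\},\qquad \{\beta_1\}.$$
The letters of $T\cup\{\beta_0\}$ have {\it colour} $0$, and those of $T'\cup\{\beta_1\}$ have colour
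$1$. Consider the following rules, where $a,b,c\in T$ and $\kappa\in\{0,1\}$. A rule of (R2) is present
only when its right side is defined.
$$\begin{array}{llll}
\mbox{(R0)}\ & \bl\bl\lm\to\lm & \rk\bl\bl\to\rk & \\[1mm]
\mbox{(R1)} & \lm\bl b\to[\Box,b] & a\bl b\to[a,b] & a\bl\rk\to[a,\Box]\\[1mm]
\mbox{(R2)} & \lm\bl[b,c]\to F(\Box,b,c)\quad & [a,b]\bl[b,c]\to F(a,b,c)\quad & [a,b]\bl\rk\to F(a,b,\Box)\\[1mm]
\mbox{(R3)} & \lm\beta_\kappa\beta_\kappa\to\beta_{1-\kappa} & \beta_\kappa\bl\beta_\kappa\to\beta_{1-\kappa}
 & \beta_\kappa\beta_\kappa\rk\to\beta_{1-\kappa}\\[1mm]
\mbox{(R4)} & \lm\beta_1\beta_1\to(q_0,1) & \beta_1\bl\beta_1\to 1 & \beta_1\beta_1\rk\to 1\\[1mm]
\mbox{(R5)} & \bl\bl s_0\to s_0 & \bl\bl s_1\to s_2 & \bl\bl s_2\to(q_0,\Box)\\
 & s_0\bl\bl\to s_1 & s_1\bl\bl\to\lm & s_2\bl\bl\to\rk
\end{array}$$
The system $\mathcal{S}_\Z$ has the rules (R0)--(R4). The system $\mathcal{S}_\N$ has the rules
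(R0)--(R2) and (R5). In each rule of (R1)--(R4), the inner letters on the left belong to a single
class, and the letter on the right is an inner letter of the opposite colour.

A {\it row} of a run is a sequence of consecutive cells which spells $\lm u\rk$, where $u$ is a word
of inner letters, called the {\it content} of the row.

\begin{Lem}\label{rows}
In a run of $\mathcal{S}_\Z$ or $\mathcal{S}_\N$, the cells from an occurrence of $\lm$ to the next
marker, if there is one, form a row. The markers of a row are at even positions $2k<2l$, and the cells
$k-1,\ldots,l$ form again a row, called its child. The content $u$ of a row is non-empty and its
letters belong to a single class. Moreover:
\begin{enumerate}
\item[(i)] If $u$ is a word over $T$ or $T'$, then the content of the child is a word of length
$|u|+1$ over $T'$ or $T$ respectively.
\item[(ii)] If $u$ represents a configuration, then this configuration is not halting, and the
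content of the child of the child represents the next one.
\item[(iii)] If $u=\beta_\kappa^n$, then $n\geq3$ and the content of the child is
$\beta_{1-\kappa}^{n-1}$ or $(q_0,1)1^{n-2}$.
\end{enumerate}
\end{Lem}

\proo No left side has a marker in the middle, so markers are at even positions. Let $\lm$ be at
position $2k$; note that $k\geq1$ if $I=\N$. Window $k-1$ ends with $\lm$, so it is $\bl\bl\lm$ and
produces $\lm$. A window which begins with $\lm$ or with an inner letter obeys a rule of (R1)--(R4).
It therefore produces an inner letter and ends with an inner letter or with $\rk$. Hence the next
marker is $\rk$, say at position $2l$, and only inner letters and blanks lie in between. Window $l$ is
$\rk\bl\bl$ and produces $\rk$. So the cells $k-1,\ldots,l$ form a row.

No left side contains both markers, so $u$ is non-empty. Two consecutive letters of $u$ lie in a
common window, so they are in the same class.

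Statement (i) is read off from (R1) and (R2). If $u=c_1\ldots c_n$ is a word over $T$, the child has
content $[\Box,c_1][c_1,c_2]\ldots[c_n,\Box]$. Its own child has content
$$F(\Box,\Box,c_1)\,F(\Box,c_1,c_2)\ldots F(c_{n-1},c_n,\Box)\,F(c_n,\Box,\Box),$$
and all these values must be defined. This gives (ii). In case (iii) the windows $k,\ldots,l-1$ are
$\lm\beta_\kappa\beta_\kappa$, then $n-3$ windows $\beta_\kappa\bl\beta_\kappa$, then
$\beta_\kappa\beta_\kappa\rk$. The $n-1$ letters which they produce are in a single class, so either
all these windows obey (R3) or all obey (R4). \ep

\begin{Lem}\label{SZ}
If $\mathcal{S}_\Z$ has a $\Z$-run, then there is $n\geq2$ such that $\mathcal{M}$ does not halt on
$1^n$. Conversely, if there is such an $n$, then $\mathcal{S}_\Z$ has a balanced $\Z$-run.
\end{Lem}

\proo Consider a $\Z$-run. Suppose that no marker occurs to the right of some position. Then every
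window far enough to the right begins and ends with inner letters of the same colour, and has a blank
in the middle. So all cells far enough to the right have the same colour. This is impossible, because
cell $n$ has the colour opposite to that of the letters in window $n$. The same argument applies to
the left. Thus markers occur arbitrarily far in both directions.

Every $\rk$ is followed by $\bl\bl\bl\lm$, since $\bl\bl\lm$ is the only left side of
$\mathcal{S}_\Z$ which begins with a blank. By Lemma \ref{rows} the cells are therefore partitioned
into rows, and every window produces a cell of the child of some row. In particular every row is the
child of a row.

Call a row {\it early} if its content is a power of $\beta_0$ or $\beta_1$, and {\it late} otherwise.
By (iii) the descendants of an early row cannot all be early. By (i) the ancestors of a late row
cannot all be late. So some early row has a late child. By (iii) this child has content
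$(q_0,1)1^{n-1}$ with $n\geq2$. By (ii) the machine does not halt on $1^n$.

Conversely, assume that $\mathcal{M}$ does not halt on $1^n$, with $n\geq2$. For $t<0$ let
$u_t=\beta_\kappa^{n-t}$, where $\kappa\equiv t \pmod 2$. Let $u_0=(q_0,1)1^{n-1}$, and for $t\geq0$
obtain $u_{t+1}$ from $u_t$ by (R1) or (R2). Let $b_t$ be the word $\lm u_t\rk$ with one blank
inserted between any two consecutive letters, except that for $t<0$ no blank is inserted in the first
two and in the last two of these gaps. Put
$$e=\ldots b_{-1}\,\bl\bl\bl\,b_0\,\bl\bl\bl\,b_1\,\bl\bl\bl\ldots,$$
with the markers at even positions. The windows which contain a letter of $b_t$ are as many as the
letters of $\lm u_{t+1}\rk$, and the rules allow them to produce these letters in order. So $e$ is a
run if we number the cells so that the first of these windows for $b_0$ produces the first cell of
$b_1$.

The offset increases by $2$ between consecutive rows. Inside a row it is constant if $t\geq0$, and it
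decreases four times by $1$ if $t<0$. A cell of $b_{t+1}$ reads only cells of $b_t$, so the run is
balanced. \ep

\begin{Lem}\label{SN}
If $\mathcal{S}_\N$ has an $\N$-run, then $\mathcal{M}$ does not halt on the empty tape. Conversely,
if $\mathcal{M}$ does not halt on the empty tape, then $\mathcal{S}_\N$ has a balanced $\N$-run.
\end{Lem}

\proo In an $\N$-run, window $0$ begins with a blank. So it has the form $\bl\bl s$, where $s$ is cell
$0$, and $\bl\bl s\to s$ is a rule. Hence $s=\lm$ or $s=s_0$. If $s=\lm$, then window $1$ is
$\lm\bl a$, where the inner letter $a$ is cell $1$. This window would produce $a$, which contradicts
the change of colour. So $s=s_0$. The windows $0,\ldots,5$ are now forced, one after the other, to be
$$\bl\bl s_0,\quad s_0\bl\bl,\quad \bl\bl s_1,\quad s_1\bl\bl,\quad \bl\bl s_2,\quad s_2\bl\bl .$$
Thus the cells $3,4,5$ form a row with content $(q_0,\Box)$, and Lemma \ref{rows}(ii) applies.

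Conversely, let $u_0=(q_0,\Box)$ and define $u_t$ and $b_t$ for $t\geq0$ as in the previous proof.
Then
$$e=\bl\bl s_0\bl\bl\bl s_1\bl\bl\bl s_2\bl\bl\bl\,b_0\,\bl\bl\bl\,b_1\,\bl\bl\bl\ldots$$
is an $\N$-run. The cells $0,\ldots,5$ have offsets between $2$ and $8$ and read only the cells
$0,1,2$. The offset of any later cell exceeds by $2$ that of the cells it reads. So the run is
balanced. \ep

\section{Window systems and three pairs of words}

We first describe the shape of our instances. Give the letter $0$ the {\it weight} $2$ and the letter
$1$ the weight $1$. Let $U\in\{0,1\}^+$ be a word of total weight $L$, and let
$\alpha_0,\alpha_1\geq2$ be distinct integers. Define a morphism $\phi$ by
$\phi(0)=\lb\la^{\alpha_0-1}$ and $\phi(1)=\lb\la^{\alpha_1-1}$. The instance
$\mathcal{P}(U,\alpha_0,\alpha_1)$ has domain alphabet $\{d_0,d_1,f\}$ and is given by
$$\begin{array}{c|ccc}
 & d_0 & d_1 & f\\ \hline
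g\ & \quad\phi(0)\quad & \quad\phi(1)\quad & \quad\phi(1)\quad\\
h\ & \la\la & \la & \phi(U)\,\lb
\end{array}$$

Put $\gamma_0=L+2$ and $\gamma_1=L+1$. For $(x,y)\in\Z^2$ let
$$\alpha(x,y)=\alpha_0x+\alpha_1y,\qquad \gamma(x,y)=\gamma_0x+\gamma_1y .$$
A {\it path} is a map $W:I\to\Z^2$ whose steps $W(i+1)-W(i)$ are $(1,0)$ or $(0,1)$, with $W(0)=(0,0)$
if $I=\N$. We denote these two steps by the letters $0$ and $1$ respectively. For an $I$-word $z$ over
$\{0,1\}$, let $\bar z$ be the path with steps $z$ such that $\bar z(0)=(0,0)$.

Lay the word $\hat z=\prod_{j\in I}U\,z(j)$ on the real line, so that each letter occupies an interval
of length equal to its weight and the factor $U\,z(j)$ starts at $\gamma(\bar z(j))$. The left
endpoints of the letters $1$ are called the {\it marks} of $z$.

\begin{Lem}\label{marks}
The instance $\mathcal{P}(U,\alpha_0,\alpha_1)$ has an $I$-solution if and only if there are an
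$I$-word $z$ over $\{0,1\}$ and an integer $c$, with $c=0$ if $I=\N$, such that
$\alpha(\bar z(i))+c$ is a mark of $z$ for every $i\in I$.
\end{Lem}

\proo Let $\sigma$ be a solution. Let $\sigma'$ be obtained from it by replacing $d_0$ by $0$, and
$d_1$ and $f$ by $1$. Then $g(\sigma)=\phi(\sigma')$. In this word the distance between consecutive
letters $\lb$ is always $\alpha_0$ or $\alpha_1$. Hence $f$ occurs infinitely often in $\sigma$, in
both directions if $I=\Z$. If $I=\N$ then $\sigma(0)=f$, because $g(\sigma)$ begins with $\lb$.

Enumerate the occurrences of $f$ by $I$. Let $n_i$ be the weight of the factor of $\sigma'$ which goes
from the $i$-th occurrence, included, to the next one, excluded. Then
$$h(\sigma)\approx\prod_{i\in I}\phi(U)\,\lb\,\la^{n_i-1}.$$
As $\phi(U)$ begins with $\lb$, we have $n_i=\alpha_{z(i)}$ for a unique $z(i)\in\{0,1\}$. So
$\phi(\sigma')\approx\phi(\hat z)$. Cutting before each $\lb$, we get $\sigma'\approx\hat z$. The
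occurrences of $f$ thus correspond to marks of $z$ whose successive differences are the numbers
$\alpha_{z(i)}$. If $I=\N$ the first of these marks is $0$.

Conversely, let $z$ and $c$ be given. In $\hat z$ replace by $f$ the letters $1$ at the marks
$\alpha(\bar z(i))+c$. Replace the other letters $1$ by $d_1$, and the letters $0$ by $d_0$. The
resulting word $\sigma$ satisfies $g(\sigma)\approx\phi(\hat z)\approx h(\sigma)$. \ep

We now fix a window system with rules $r_1,\ldots,r_R$, and we choose $U,\alpha_0,\alpha_1$ so as to
simulate it. One may think of $i$ as a head which writes $z$, and of the index $j$ of the factor
$U\,z(j)$ containing $\alpha(\bar z(i))+c$ as a head which reads $z$. The position of the mark inside
this factor will reveal the positions of both heads on the path, modulo a lattice. The word $U$ will
list the permitted pairs of positions. Put
$$K=1200R,\qquad \Delta=K-1,\qquad \theta=100K,\qquad \Lambda=\Delta\Z\times K\Z .$$
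Distances in $\Z^2$ are taken in the maximum norm.

\medskip\noindent{\bf The coding of runs by paths.}
The {\it track} $G\subseteq\Z^2$ is the smallest $\Lambda$-invariant set which contains the vertical
line $\{0\}\times\Z$ and, for each $\ell\in\{1,\ldots,R\}$, the integer points of the broken line
$$(0,\,K/2)\ \to\ (20,\,K/2)\ \to\ (20,\,K/2+10\ell)\ \to\ (\Delta,\,K/2+10\ell).$$
The points of $(0,K/2)+\Lambda$ are called {\it nodes}. A path in $G$ has a choice of direction only at
the nodes and at points congruent to some $(20,K/2+10\ell)$. It therefore consists of pieces going from
a node to a node, preceded by a {\it half turn} $1^{K/2}$ if $I=\N$. Each piece is
\begin{itemize}
\item a {\it turn}, with steps $1^K$, or
\item a {\it stair of type} $\ell$, with steps $0^{20}\,1^{10\ell}\,0^{\Delta-20}\,1^{K-10\ell}$.
\end{itemize}
Let $\rho(x,y)=x/\Delta+y/K$. At a node, $\rho$ belongs to $\frac12+\Z$. It increases by $1$ along a
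turn and by $2$ along a stair. The {\it trace} of a path in $G$ is the $I$-word $E$ over
$\{0,\ldots,R\}$ defined as follows. A turn starting at $\rho=m-\frac12$ gives $E(m)=0$. A stair of type
$\ell$ starting at $\rho=m-\frac12$ gives $E(m)=\ell$ and $E(m+1)=0$. The half turn gives $E(0)=0$.

Define also the {\it zones}
\begin{align*}
Z_0&=\{(0,y)\mid -K/4\leq y\leq K/4\}+\Lambda,\\
Z_\ell&=\{(x,\,K/2+10\ell)\mid K/5\leq x\leq 4K/5\}+\Lambda\qquad(1\leq\ell\leq R).
\end{align*}
Two distinct zones are at distance at least $10$.

\begin{Lem}\label{zones}
Let $v$ be a point of a path in $G$ with trace $E$. If $m\in I$ and $|\rho(v)-m|\leq\frac14$, then
$v\in Z_{E(m)}$.
\end{Lem}

\proo Let $E(m)=\ell\neq0$, and consider the corresponding stair. Before its long horizontal part,
$\rho$ has increased by at most $20/\Delta+1/120<1/4$. At the end of this part it has increased by more
than $1$. So $v$ lies on this part. Its horizontal distance $x$ from the start of the stair satisfies
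$\frac14-\frac1{120}\leq x/\Delta\leq\frac34$, so $v\in Z_\ell$.

If $E(m)=0$, then $v$ lies on a turn, on the half turn, or on the final climb of a stair. Its abscissa
is a multiple of $\Delta$, so its ordinate is congruent to $K(\rho(v)-m)$ modulo $K$. \ep

\noindent{\bf The instance.}
For $w=(x,y)$ and $v=(x',y')$ in $\Z^2$ put
\begin{align*}
P(w,v)&=(16K\Delta+9K)\,x+\Delta y-4K\Delta\,(x'+y'),\\
Q(w,v)&=Kx'+\Delta y'-4Kx,\\
p(w,v)&=\theta P(w,v)-Q(w,v).
\end{align*}
We choose
$$\alpha_0=\theta(16K\Delta+9K)+4K,\qquad \alpha_1=\theta\Delta,\qquad L=4K\Delta\theta+K-2 .$$
Then $L$ is even, $\gamma_0=4K\Delta\theta+K$, $\gamma_1=4K\Delta\theta+\Delta$, and
$\alpha_1<\alpha_0<5\gamma_1$. Let $\eta(x,y)=y/K-3x/\Delta$. Comparing coefficients, with
$K=\Delta+1$, gives
\begin{align}
p(w,v)&=\alpha(w)-\gamma(v),\label{pag}\\
\rho(v)&=4x/\Delta+Q(w,v)/(K\Delta),\label{rho}\\
P(w,v)+(4\Delta+3)\,Q(w,v)&=K\Delta\,(\eta(w)-\eta(v)).\label{eta}
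\end{align}
Modulo $\Delta$ we have $P\equiv9x$ and $Q\equiv x'-4x$. Modulo $K$ we have $P\equiv-y$ and
$Q\equiv-y'$. Since $3$ does not divide $\Delta$, this yields the following decoding property.

\medskip\noindent(D)\quad{\it If $P(w,v)=P(\tilde w,\tilde v)$ and
$Q(w,v)=Q(\tilde w,\tilde v)+\delta$, then $w\equiv\tilde w$ and $v\equiv\tilde v+(\delta,-\delta)$
modulo $\Lambda$.}

\medskip
We place five checkpoints on the long horizontal part of each stair, at the abscissas
$$\xi_0=21,\qquad \xi_1=K/4,\qquad \xi_2=K/2,\qquad \xi_3=3K/4,\qquad \xi_4=\Delta-1 .$$
We have $|4\xi_\nu/\Delta-\nu|\leq84/\Delta$, and $(84+21+4)/\Delta<1/4$. So (\ref{rho}) gives the
following property.

\medskip\noindent(C)\quad{\it If $w$ has abscissa $n\Delta+\xi_\nu$, if $|Q(w,v)|\leq21K$, and if $v'$
is at distance at most $2$ from $v$, then $|\rho(v')-(4n+\nu)|\leq\frac14$.}

\medskip
Let $\sym(0)=\bl$. If $r_\ell$ is the rule $\lambda_0\lambda_1\lambda_2\to s$, let $\sym(\ell)=s$, and
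let $r_\ell[0],\ldots,r_\ell[4]$ be the five symbols $\lambda_0,\bl,\lambda_1,\bl,\lambda_2$.

\begin{Deff}
A pair $(w,v)\in G\times G$ is admissible if the following two conditions hold.
\begin{enumerate}
\item[(1)] $0\leq p(w,v)<L$ and $|Q(w,v)|\leq20K$.
\item[(2)] If $w\equiv(\xi_\nu,K/2+10\ell)$ modulo $\Lambda$, where $0\leq\nu\leq4$ and
$1\leq\ell\leq R$, then $v\in Z_{\ell'}$ for some $\ell'$ such that $\sym(\ell')=r_\ell[\nu]$.
\end{enumerate}
\end{Deff}

Let $X\subseteq\{0,\ldots,L-1\}$ be the set of values of $p$ on admissible pairs. Admissibility is
expressed by a formula of Presburger arithmetic, so $X$ can be computed from the window system. The
pair $((0,0),(0,0))$ is admissible, so $0\in X$. Finally let $U=U_0U_1\ldots U_{L/2-1}$, where
$$U_m=11\ \mbox{ if } X\cap\{2m,2m+1\}\neq\emptyset,\qquad U_m=0\ \mbox{ otherwise.}$$
The word $U$ has weight $L$. We write $\mathcal{P}$ for $\mathcal{P}(U,\alpha_0,\alpha_1)$. For every
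$I$-word $z$ we have:

\medskip\noindent(M)\quad{\it Every number $\gamma(\bar z(j))+k$, with $j\in I$ and $k\in X$, is a mark
of $z$. Every mark of $z$ is at distance at most $1$ from such a number.}

\medskip
For the marks inside the copies of $U$ this follows from the definition of $U$. The only other marks
come from the letters $z(j)=1$. Such a mark equals $\gamma(\bar z(j+1))-1$, and $0\in X$.

\begin{Lem}\label{complete}
If the window system has a balanced $I$-run, then $\mathcal{P}$ has an $I$-solution.
\end{Lem}

\proo Let $(e,\pi)$ be a balanced run, and let $r_{\ell(n)}$ be the rule obeyed by window $n$. Let $W$
be the path in $G$ which has, for each $n\in I$, a stair of type $\ell(n)$ starting at the node
$$N_n=\bigl(n\Delta,\ K(2\pi(n)-n-\tfrac12)\bigr),$$
and which is vertical elsewhere. Such a path exists because $\pi$ is increasing, and $\pi(0)\geq1$ if
$I=\N$. We have $\rho(N_n)=2\pi(n)-\frac12$ and $\eta(N_n)=2\,\off(n)-\frac12$. The trace $E$ of $W$
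satisfies $\sym(E(2m))=e(m)$ and $E(2m+1)=0$. Hence
\begin{equation}\label{trace}
\sym(E(4n+\nu))=r_{\ell(n)}[\nu]\qquad(n\in I,\ 0\leq\nu\leq4).
\end{equation}

Let $z$ be the word of steps of $W$, and let $c=p(W(0),W(0))$. If $I=\N$ then $c=0$. By (\ref{pag}),
$$\alpha(\bar z(i))+c-\gamma(\bar z(j))=p(W(i),W(j))\qquad(i,j\in I).$$
Fix $i$ and put $w=W(i)$. Let $j\in I$ be the unique index such that
$0\leq p(w,W(j))<\gamma_{z(j)}$. By (M) and Lemma \ref{marks}, it suffices to show that $(w,W(j))$ is
admissible.

We first bound $Q$. When $k$ increases by $1$, the number $Q(w,W(k))$ increases by $\Delta$ or $K$. If
$I=\N$, it is non-positive for $k=0$. So there is $k\in I$ such that $v=W(k)$ satisfies
$|Q(w,v)|\leq K$.

Let $n$ be such that $w$ lies between $N_n$ and $N_{n+1}$; if $I=\N$ and $w$ precedes $N_0$, let $n=0$.
Then $|\rho(w)-\rho(N_n)|\leq8$ by (\ref{gaps}). The abscissa of $w$ is in $[n\Delta,(n+1)\Delta]$, so
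(\ref{rho}) gives $\rho(v)\in[4n-1/\Delta,\,4n+4+1/\Delta]$. Let $m$ be a cell read by cell $n$. Then
$\rho(N_m)\in[4n-\frac12,\,4n+\frac72]$, so $|\rho(v)-\rho(N_m)|\leq5$. Along a path, $\eta$ varies by
at most three times the variation of $\rho$. Since the run is balanced,
$$|\eta(w)-\eta(v)|\ \leq\ 3\cdot8+2\,|\off(n)-\off(m)|+3\cdot5\ \leq\ 55 .$$
By (\ref{eta}) we get $|P(w,v)|\leq60K\Delta$, hence $|p(w,v)|\leq15\gamma_1$. Each step of the second
argument lowers $p$ by at least $\gamma_1$, so $|j-k|\leq15$. Therefore
$$|Q(w,W(j))|\leq16K,\qquad |Q(w,W(j+1))|\leq17K .$$

Suppose now that $p(w,W(j))\geq L$. Then $p(w,W(j+1))=-\delta$ with $\delta\in\{1,2\}$. As
$\theta>17K+2$, this forces $P(w,W(j+1))=0$ and $Q(w,W(j+1))=\delta$. By (D), applied with
$\tilde w=\tilde v=(0,0)$, we get $W(j+1)\equiv(\delta,-\delta)$ modulo $\Lambda$. But such a point is
not in $G$. So $p(w,W(j))<L$, and condition (1) holds.

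Finally assume that $w\equiv(\xi_\nu,K/2+10\ell)$. Then $w$ lies on the stair starting at some $N_n$,
its abscissa is $n\Delta+\xi_\nu$, and $\ell=\ell(n)$. By (C) and Lemma \ref{zones},
$W(j)\in Z_{E(4n+\nu)}$. So condition (2) follows from (\ref{trace}). \ep

\begin{Lem}\label{sound}
If $\mathcal{P}$ has an $I$-solution, then the window system has an $I$-run.
\end{Lem}

\proo Let $z$ and $c$ be given by Lemma \ref{marks}. By (M) we can choose, for each $i\in I$, an index
$j_i\in I$, an admissible pair $(w_i,v_i)$ and $\varepsilon_i\in\{-1,0,1\}$ such that
\begin{equation}\label{choice}
\alpha(\bar z(i))+c-\gamma(\bar z(j_i))=p(w_i,v_i)+\varepsilon_i .
\end{equation}
If $I=\N$ we take $j_0=0$, $w_0=v_0=(0,0)$ and $\varepsilon_0=0$. The right side of (\ref{choice}) lies
in $[-1,L]$. Hence $j_i\to\pm\infty$ when $i\to\pm\infty$, and
$$|\gamma(\bar z(j_{i+1}))-\gamma(\bar z(j_i))|\leq\alpha_0+L+1<6\gamma_1 .$$
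It follows that $|j_{i+1}-j_i|\leq5$.

\medskip\noindent{\it Step 1: following the two heads.}
Consider the two translates of $\bar z$ given by
$$W(i)=w_0+\bar z(i),\qquad V(j)=v_0+\bar z(j)-\bar z(j_0),$$
and put $\delta_i=\varepsilon_0-\varepsilon_i$. From (\ref{pag}) and (\ref{choice}) we obtain
$p(W(i),V(j_i))=p(w_i,v_i)-\delta_i$, that is,
\begin{equation}\label{diff}
\theta\,\bigl(P(W(i),V(j_i))-P(w_i,v_i)\bigr)=Q(W(i),V(j_i))-Q(w_i,v_i)-\delta_i .
\end{equation}
We claim that both sides of (\ref{diff}) vanish for every $i$. This is clear for $i=0$. If it holds for
$i$, then
\begin{equation}\label{Qbound}
|Q(W(i),V(j_i))|\leq20K+2 .
\end{equation}
When $i$ is replaced by $i\pm1$, the first argument moves by one step and the second by at most five
steps, so $Q$ changes by at most $9K$. The right side of (\ref{diff}) at $i\pm1$ is then at most
$49K+4<\theta$ in absolute value. Being a multiple of $\theta$, it is zero. This proves the claim, and
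(\ref{Qbound}) holds for all $i$. By (D),
\begin{equation}\label{cong}
W(i)\equiv w_i,\qquad V(j_i)\equiv v_i+(\delta_i,-\delta_i)\pmod{\Lambda}.
\end{equation}
In particular $W$ is a path in $G$, and each $V(j_i)$ is at distance at most $2$ from $G$.

Since $j_i\to\pm\infty$, the number $\rho(V(j_i))$ tends to $\pm\infty$ when $i\to\pm\infty$. By
(\ref{rho}) and (\ref{Qbound}), so does the abscissa of $W(i)$. Hence, for each $n\in I$, the path $W$
has a stair going from abscissa $n\Delta$ to abscissa $(n+1)\Delta$. Let $\ell(n)$ be its type.

\medskip\noindent{\it Step 2: aligning the two heads.}
We have $V=W+t$ for a fixed vector $t=(t_1,t_2)$. We show that $t$ is at distance at most $2$ from
$\Lambda$. If $I=\N$ then $t=(0,0)$. So let $I=\Z$. Then any five consecutive integers contain some
$j_i$. Fix a stair of $W$.

Its final climb has length greater than $9K/10$. Suppose that $t_1$ is at distance more than $2$ from
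$\Delta\Z$, and consider the translate of this climb by $t$. The points $V(j_i)$ on it are at distance
more than $2$ from the vertical lines $\Delta\Z\times\Z$. So they are at distance at most $2$ from the
rest of $G$, and their ordinates belong to
$$[K/2-2,\ K/2+10R+2]+K\Z .$$
As $10R=K/120$, the translated climb contains five consecutive points with ordinates outside this set.
This is a contradiction. So $t_1$ is at distance at most $2$ from $\Delta\Z$.

Next, some point $W(j_i)$ lies on the first horizontal part of the stair and is congruent to $(x,K/2)$
with $8\leq x\leq12$. A point of $G$ at distance at most $2$ from $V(j_i)=W(j_i)+t$ has its abscissa in
$[4,16]+\Delta\Z$. Its ordinate is therefore congruent to $K/2$ modulo $K$. So $t_2$ is at distance at
most $2$ from $K\Z$.

Choose $t'\in\Lambda$ at distance at most $2$ from $t$, with $t'=(0,0)$ if $I=\N$. Then $W'=W+t'$ is a
path in $G$ with the same sequence of pieces as $W$, and $W'(j)$ is at distance at most $2$ from $V(j)$
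for all $j$. Let $E$ be the trace of $W'$.

\medskip\noindent{\it Step 3: reading the run.}
Let $n\in I$ and $0\leq\nu\leq4$. Let $W(i)$ be the point of $W$ with abscissa $n\Delta+\xi_\nu$. By
(\ref{cong}) we have $w_i\equiv(\xi_\nu,K/2+10\ell(n))$. Since $(w_i,v_i)$ is admissible,
$v_i\in Z_{\ell'}$ for some $\ell'$ with $\sym(\ell')=r_{\ell(n)}[\nu]$. On the other hand
(\ref{Qbound}), (C) and Lemma \ref{zones} give $W'(j_i)\in Z_{E(4n+\nu)}$. By (\ref{cong}), the point
$W'(j_i)$ is at distance at most $4$ from $v_i+\Lambda$. Zones are $\Lambda$-invariant and at mutual
distance at least $10$, so $\ell'=E(4n+\nu)$. Thus
$$\sym(E(4n+\nu))=r_{\ell(n)}[\nu]\qquad(n\in I,\ 0\leq\nu\leq4).$$
Taking $\nu=1,3$ shows that $E$ vanishes at odd positions. The non-zero letters of $E$ are the numbers
$\ell(n)$, $n\in I$, in this order. Let $2\pi(n)$ be the position of the one coming from the $n$-th
stair, and put $e(m)=\sym(E(2m))$. Taking $\nu=0,2,4$ shows that $e(2n)e(2n+1)e(2n+2)$ is the left side
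of $r_{\ell(n)}$, whose right side is $\sym(\ell(n))=e(\pi(n))$. If $I=\N$, then $E(0)=0$ and so
$e(0)=\bl$. Hence $(e,\pi)$ is an $I$-run. \ep

The main result follows from these lemmas.

\begin{theorem}\label{main}
The problem $\Z$PCP is $\Sigma^0_2$-complete. More precisely, for every $n\geq3$, the problem
$\Z\mathrm{PCP}(n)$ is $\Sigma^0_2$-complete and the problem $\omega\mathrm{PCP}(n)$ is
$\Pi^0_1$-complete, even for words over a binary alphabet.
\end{theorem}

\proo The upper bounds are Proposition \ref{upper}. Repeating a pair does not affect solvability, so it
suffices to prove hardness for $n=3$.

From a Turing machine $\mathcal{M}$ compute the window system $\mathcal{S}_\Z$, and from it the
instance $\mathcal{P}$. If $\mathcal{M}$ does not halt on some input $1^k$ with $k\geq2$, then
$\mathcal{S}_\Z$ has a balanced $\Z$-run by Lemma \ref{SZ}. So $\mathcal{P}$ has a $\Z$-solution by
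Lemma \ref{complete}. Conversely, if $\mathcal{P}$ has a $\Z$-solution, then $\mathcal{S}_\Z$ has a
$\Z$-run by Lemma \ref{sound}. By Lemma \ref{SZ}, $\mathcal{M}$ does not halt on some $1^k$ with
$k\geq2$. We have thus reduced a $\Sigma^0_2$-complete set to $\Z\mathrm{PCP}(3)$.

In the same way, by Lemmas \ref{SN}, \ref{complete} and \ref{sound}, the instance built from
$\mathcal{S}_\N$ has an $\N$-solution if and only if $\mathcal{M}$ does not halt on the empty tape.
\ep

\begin{Rem}
The least absolute value of the shift of a $\Z$-solution, for solvable instances of size three, is not
bounded by any total function of the instance which is computable from the halting problem. Indeed,
solvability with a given shift is a $\Pi^0_1$ property. Such a bound would make $\Z\mathrm{PCP}(3)$
decidable relative to the halting problem, which is impossible for a $\Sigma^0_2$-complete set.
\end{Rem}

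\section{Concluding remarks}

Halava, Harju and Karhum\"aki proved that $\omega$PCP is decidable for instances with at most two pairs
\cite{hhk}. With Theorem \ref{main}, it follows that $\omega\mathrm{PCP}(n)$ is decidable if and only if
$n\leq2$. For bi-infinite words Theorem \ref{main} gives the exact degree for every $n\geq3$, but we
have not settled the decidability of $\Z\mathrm{PCP}(2)$.

Neither morphism in our instances is injective, since $g(d_1)=g(f)$ and $h(d_0)=h(d_1d_1)$. Finkel and
Halava showed that $\omega$PCP remains $\Pi^0_1$-complete for injective morphisms \cite{fh}. It would be
interesting to know how few pairs are needed under this restriction.

\end{document}
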